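\documentclass[a4paper]{amsart}
\usepackage{amsrefs}
\usepackage{fullpage}
\usepackage{amssymb}

\title{A short proof of the interchange theorem \\
	for Cartan--Eilenberg systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G40}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let\ker\relax
\DeclareMathOperator{\ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cok}{Cok}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Rlim}{Rlim}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\uB}{\underline{B}}
\newcommand{\uD}{\underline{D}}
\renewcommand{\:}{\colon}

\begin{document}
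\begin{abstract}
Helle and Rognes proved that the colim-lim interchange morphism of a
Cartan--Eilenberg system is onto, and identified its kernel with
Boardman's whole-plane obstruction group.  We give a short proof, by
inverting the difference operator that defines limits and derived limits.
The identification becomes the summation of a series.
\end{abstract}

\maketitle

\section{Introduction}

Boardman's theory of conditional convergence \cite{Boa99} attaches two
obstructions to an exact couple $(A, E)$ whose spectral sequence fills the
whole plane.  If the couple is conditionally convergent and both
obstructions vanish, then the convergence is strong.  The first
obstruction, $RE^\infty$, is formed from the cycles in the spectral
sequence.  The second is the group
$$
W = \colim_s \Rlim_r K_\infty \im^r A_s \,.
$$

Helle and Rognes \cite{HR19} explained the meaning of $W$ when the couple
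comes from a Cartan--Eilenberg system $(H, \partial)$.  They showed that
the interchange morphism
$$
\kappa \: \colim_j \lim_i H(i,j) \longto \lim_i \colim_j H(i,j)
$$
is the surjection at the end of a four-term exact sequence, and that
$W \cong \ker(\kappa)$ for both the right and the left couple.  We reprove
all of this, under the same hypotheses, in Theorems~\ref{thm:fourterm}
and~\ref{thm:W}.

The only earlier proof known to us is theirs, which we cite in its arXiv
version of February 2018.  It breaks an exact triangle into three short
exact sequences, forms the six-term $\lim$-$\Rlim$ sequence of each, and
then passes to colimits.  This identifies $\ker(\kappa)$ with an auxiliary
group, which is compared with $W$ by one further diagram argument for each
couple.

Our proof takes the colimit first.  The limit and the derived limit are
the kernel and cokernel of a difference operator $\Delta$ on a product,
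and we keep this operator while passing to the colimit over~$j$.  It then
becomes \emph{invertible} for every sequence whose colimit is zero, such
as $K_\infty A_j = \ker(A_j \to \colim_k A_k)$.  If $\beta \: A_j \to
H(i,j)$ denotes the structure map of either couple, the isomorphism
$W \cong \ker(\kappa)$ is simply $\beta \Delta^{-1}$.  No six-term
sequence or auxiliary group is needed, and the two couples are treated
at once.  The description of $\Rlim$ by $\Delta$ goes back to
Milnor~\cite{Mil62}.  From \cite{HR19} we take the idea of using the
triangle~\eqref{eq:D} and the vanishing of the colimit of its third term,
but the proof relies on none of the results of that paper.

Section~2 contains the definitions, and Section~3 the invertibility
of~$\Delta$.  The four-term sequence is obtained in Section~4, and the
identification with $W$ in Section~5.  Section~6 is not part of the proof.
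There we use the formula for the isomorphism to show that Boardman's
sufficient condition for $W = 0$ is also necessary for these couples.

\section{Cartan--Eilenberg systems}

We work with $\bZ$-graded modules over a ring, and refer to the grading as
the internal degree.  Elements are homogeneous.  Products and sequential
colimits are formed degreewise, and both are exact.

\begin{definition}[\cite{CE56}*{XV.7}, \cite{HR19}*{\S4, \S6}]
A \emph{system} $(H, \partial)$ on a linearly ordered set consists of
modules $H(i,j)$ for $i \le j$, morphisms $\eta \: H(i,j) \to H(i',j')$ of
internal degree~$0$ for $i \le i'$ and $j \le j'$, making $H$ a functor,
and morphisms $\partial \: H(j,k) \to H(i,j)$ of internal degree~$-1$,
natural in the triple $i \le j \le k$, such that
\begin{equation} \label{eq:CE}
H(i,j) \overset{\eta}\longto H(i,k) \overset{\eta}\longto H(j,k)
	\overset{\partial}\longto H(i,j) \overset{\eta}\longto H(i,k)
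\end{equation}
is exact.  A \emph{Cartan--Eilenberg system} is a system on~$\bZ$.
Systems on $\bZ \cup \{\infty\}$ and $\bZ \cup \{-\infty\}$ are called
\emph{right} and \emph{left} Cartan--Eilenberg systems, respectively.
They restrict to systems on~$\bZ$, and an \emph{extended} system, on
$\bZ \cup \{\pm\infty\}$, restricts to one of each kind.
\end{definition}

The case $i=j=k$ of~\eqref{eq:CE} shows that $H(j,j) = 0$.  From now on
the letters $i$, $j$ and $k$ denote integers.

\begin{definition}
The \emph{right couple} of a right system has $A''_s = H(s, \infty)$, and
the \emph{left couple} of a left system has $A'_s = H(-\infty, s)$.  In
both cases $E_s = H(s-1,s)$ and $\alpha = \eta \: A_{s-1} \to A_s$.  The
exact triangles are the instances of~\eqref{eq:CE} for $(s-1,s,\infty)$
and $(-\infty,s-1,s)$, respectively.
\end{definition}

\begin{definition}[\cite{Boa99}*{\S8}]
For a sequence $\dots \to A_{s-1} \overset{\alpha}\longto A_s \to \dots$
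let
\begin{align*}
K_\infty A_s &= \ker(A_s \to \colim_k A_k) \,, \\
K_\infty \im^r A_s &= K_\infty A_s \cap \im(\alpha^r \: A_{s-r} \to A_s) \,.
\end{align*}
The \emph{whole-plane obstruction group} is
$$
W = \colim_s \Rlim_r K_\infty \im^r A_s
	= \colim_j \Rlim_i K_\infty \im^{j-i} A_j \,,
$$
formed along the inclusions and the maps induced by~$\alpha$.  We write
$W''$ and $W'$ for the groups obtained from $A''$ and $A'$.
\end{definition}

\section{The difference operator}

Omitting finitely many terms of a tower changes neither its limit nor its
derived limit, and likewise for sequential colimits.  We may therefore
restrict attention to the pairs $(i,j)$ with $i \le 0 \le j$.  A
\emph{diagram} will mean a functor $M$ from these pairs to graded modules.
We write $\eta$ for its structure maps.

\begin{definition}
For a diagram $M$ let
$$
PM = \colim_{j \ge 0} \prod_{i \le 0} M(i,j) \,,
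$$
and let $\Delta \: PM \to PM$ be induced by the endomorphisms
$(x_i)_i \mapsto (\eta(x_{i-1}) - x_i)_i$ of the products.
\end{definition}

The functor $P$ is exact.  A morphism of diagrams induces a morphism that
commutes with~$\Delta$, and we denote both by the same letter.  For
fixed~$j$, the kernel and cokernel of $\Delta$ on $\prod_i M(i,j)$ are by
definition $\lim_i M(i,j)$ and $\Rlim_i M(i,j)$.  Since the colimit is
exact,
\begin{equation} \label{eq:kercok}
\ker(\Delta \: PM \to PM) = \colim_j \lim_i M(i,j)
\qquad\text{and}\qquad
PM/\Delta PM = \colim_j \Rlim_i M(i,j) \,.
\end{equation}

A sequence $B_0 \to B_1 \to \dots$ determines a diagram $\uB$ that is
constant in~$i$, with $\uB(i,j) = B_j$.

\begin{lemma} \label{lem:invert}
If $\colim_j B_j = 0$, then $\Delta \: P\uB \to P\uB$ is bijective.
\end{lemma}

\begin{proof}
On $\prod_i B_j$ the operator $\Delta$ has a right inverse, which sends
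$(x_i)_i$ to the sequence of partial sums $(x_{i+1} + \dots + x_0)_i$.
Its kernel is the copy of $B_j$ formed by the constant sequences.  Now
pass to the colimit over~$j$.
\end{proof}

\section{The interchange morphism}

Let $(H, \partial)$ be a Cartan--Eilenberg system, put $D_i = \colim_k
H(i,k)$, and let $\iota_{i,j} \: H(i,j) \to D_i$ be the canonical map.
Write $D$ for the diagram $(i,j) \mapsto D_i$, while $\uD$ is the diagram
$(i,j) \mapsto D_j$.  The colimit of~\eqref{eq:CE} over~$k$ is an exact
sequence of diagrams
\begin{equation} \label{eq:D}
H \overset{\iota}\longto D \overset{\eta}\longto \uD
	\overset{\partial}\longto H \overset{\iota}\longto D \,.
\end{equation}
We have $\colim_j D_j = 0$, because $H(j,k) \to D_j \to D_k$ factors
through $H(k,k) = 0$.

\begin{definition}
The \emph{interchange morphism} and its derived analogue,
$$
\kappa \: \colim_j \lim_i H(i,j) \longto \lim_i D_i
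\qquad\text{and}\qquad
\lambda \: \colim_j \Rlim_i H(i,j) \longto \Rlim_i D_i \,,
$$
are induced by the maps $\iota_{i,j}$.  By~\eqref{eq:kercok}, they are the
maps that $\iota \: PH \to PD$ induces on the kernels and on the cokernels
of~$\Delta$.
\end{definition}

\begin{proposition} \label{prop:kernel}
Let $B$ be a sequence with $\colim_j B_j = 0$, and let
$$
0 \to N \longto \uB \overset{\beta}\longto H \overset{\iota}\longto D
$$
be an exact sequence of diagrams, with $\beta$ of any internal degree.
Then $\beta \Delta^{-1}$ induces an isomorphism
$$
\colim_j \Rlim_i N(i,j) = PN/\Delta PN
	\overset{\cong}\longto \ker(\kappa) \,.
$$
\end{proposition}

\begin{proof}
The sequence remains exact after applying $P$, and $\Delta$ is invertible
on $P\uB$ by Lemma~\ref{lem:invert}.  Hence
$$
\ker(\kappa) = \{ x \in PH \mid \iota x = 0,\ \Delta x = 0 \}
	= \{ \beta z \mid z \in P\uB,\ \Delta z \in PN \}
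	= \beta \Delta^{-1} (PN) \,.
$$
For $n \in PN$ we have $\beta \Delta^{-1} n = 0$ if and only if
$\Delta^{-1} n \in PN$, that is, if and only if $n \in \Delta PN$.
\end{proof}

\begin{theorem}[\cite{HR19}*{5.2}] \label{thm:fourterm}
For every Cartan--Eilenberg system the sequence
$$
0 \to \colim_j \Rlim_i H(i,j) \overset{\lambda}\longto \Rlim_i D_i
	\overset{\mu}\longto \colim_j \lim_i H(i,j)
	\overset{\kappa}\longto \lim_i D_i \to 0
$$
is exact, where $\mu$ is the natural morphism of internal degree~$-1$
induced by $\partial \Delta^{-1} \eta$.  Moreover,
$$
\cok(\lambda) = \colim_j \Rlim_i \cok(\iota_{i,j})
	\cong \colim_j \lim_i \ker(\iota_{i,j}) = \ker(\kappa) \,.
$$
\end{theorem}

\begin{proof}
Apply $P$ to~\eqref{eq:D}, and recall that $\Delta$ is invertible on
$P\uD$.  Suppose that $x \in PH$ and $y \in PD$ satisfy $\iota x = \Delta
y$.  Then $\Delta \eta y = \eta \iota x = 0$, so $\eta y = 0$ and $y =
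\iota u$ for some~$u$.  Since $\iota(x - \Delta u) = 0$, we have $x -
\Delta u = \partial z$ for some~$z$.  The element $v = u + \partial
\Delta^{-1} z$ satisfies
$$
\Delta v = x \qquad\text{and}\qquad \iota v = y \,.
$$
The first equation shows that $\lambda$ is injective.  For $x = 0$, the
two together show that $\kappa$ is surjective.

The two equalities in the last assertion hold by~\eqref{eq:kercok}, since
$P$ is exact, kernels commute with kernels, and cokernels commute with
cokernels.  Finally, Proposition~\ref{prop:kernel} applies with $\beta =
\partial \: \uD \to H$ and $N = \im(\eta) \cong \cok(\iota)$.  It says
that $\partial \Delta^{-1} \eta$ induces an isomorphism $\cok(\lambda)
\cong \ker(\kappa)$, which is exactness at the two middle terms.
\end{proof}

\section{Right and left systems}

\begin{theorem}[\cite{HR19}*{6.7, 7.5}] \label{thm:W}
For every right Cartan--Eilenberg system there is a natural isomorphism
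$W'' \to \ker(\kappa)$ of internal degree~$-1$.  For every left
Cartan--Eilenberg system there is a natural isomorphism $W' \to
\ker(\kappa)$ of internal degree~$0$.
\end{theorem}

\begin{proof}
Let $A$ be $A''$ or $A'$.  For $i \le j \le k$ consider the maps
$$
H(j,k) \overset{\gamma}\longto A_j \overset{\beta}\longto H(i,j) \,,
$$
where $(\gamma, \beta) = (\eta, \partial)$ for $A_j = H(j,\infty)$, and
$(\gamma, \beta) = (\partial, \eta)$ for $A_j = H(-\infty,j)$.  In both
cases $\beta$ is natural in $(i,j)$, the naturality of $\partial$ gives
$\beta\gamma = \partial$, and~\eqref{eq:CE} gives
$$
\im(\gamma) = \ker(A_j \to A_k)
\qquad\text{and}\qquad
\ker(\beta) = \im(A_i \to A_j) \,.
$$
Consequently
$$
\ker(H(i,j) \to H(i,k)) = \im(\partial) = \im(\beta\gamma)
	= \beta(\ker(A_j \to A_k)) \,.
$$
The union over~$k$ is $\ker(\iota_{i,j}) = \beta(K_\infty A_j)$, so the
sequence
$$
0 \to K_\infty \im^{j-i} A_j \longto K_\infty A_j
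	\overset{\beta}\longto H(i,j) \overset{\iota_{i,j}}\longto D_i
$$
is exact.  Since $\colim_j K_\infty A_j = 0$,
Proposition~\ref{prop:kernel} shows that $\beta \Delta^{-1}$ induces an
isomorphism $W \to \ker(\kappa)$.  It is natural, because $\beta$ and
$\Delta$ are, and it has the internal degree of~$\beta$.
\end{proof}

\begin{remark} \label{rem:sum}
The proof of Lemma~\ref{lem:invert} makes the isomorphism explicit.  An
element of $W$ is represented, for some~$j$, by a sequence of elements
$x_i \in K_\infty \im^{j-i} A_j$ with $i \le 0$.  Its image is represented
by the sum of the series $\sum_i \beta x_i$, meaning the compatible family
$$
\bigl( \beta(x_{i+1} + \dots + x_0) \bigr)_i \in \lim_i H(i,j) \,.
$$
Likewise, $\mu$ takes the class of $(y_i)_i \in \prod_{i \le 0} D_i$ to
the element represented, for each $j \ge 0$, by the family
$$
w_{i,j} = \partial(\eta y_{i+1} + \dots + \eta y_0) \in H(i,j) \,,
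$$
with the sum formed in~$D_j$.  Up to sign, $\mu$ is the morphism that
Helle and Rognes obtain by inverting a connecting homomorphism.
\end{remark}

\section{Boardman's vanishing criterion}

A Cartan--Eilenberg system has a spectral sequence with $E^1_s =
H(s-1,s)$.  By the construction of its differentials \cite{HR19}*{\S4},
the differential $d^r_s \: (E^r_s)_{t+1} \to (E^r_q)_t$, where $q = s-r$,
is nonzero precisely when the composite
\begin{equation} \label{eq:diff}
H(q,s)_{t+1} \overset{\partial}\longto H(q-1,q)_t
	\overset{\eta}\longto H(q-1,s-1)_t
\end{equation}
is nonzero.  Boardman's criterion \cite{Boa99}*{8.1}, in the form given in
\cite{HR19}*{5.3, 5.4}, says that $\ker(\kappa)_t = 0$ if there are
integers $a$ and $b$ such that these differentials vanish whenever $q \le
a$ and $s > b$.  Summing a series gives the converse, which we have not
seen stated.

\begin{proposition}
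If no such integers $a$ and $b$ exist, then $\ker(\kappa)_t \ne 0$.
\end{proposition}

\begin{proof}
Choose integers $\dots < q_2 < q_1 \le 0 < s_1 < s_2 < \dots$ and elements
$x_n \in H(q_n,s_n)_{t+1}$ with nonzero image under~\eqref{eq:diff}.  Let
$y_{q_n} = \iota x_n \in D_{q_n}$, and let $y_i = 0$ for the other $i \le
0$.  Consider the elements $w_{i,j}$ of Remark~\ref{rem:sum} for $(i,j) =
(q_n-1, s_n-1)$.  Only $x_1, \dots, x_n$ enter into the sum, and $x_m$
maps to zero in $D_j$ for $m < n$, since $s_m \le j$.  By the naturality
of~$\partial$, the remaining term is the image of $x_n$
under~\eqref{eq:diff}.  Thus the family $(w_{i,j})_i$ is nonzero for
arbitrarily large~$j$, and $\mu([y])$ is a nonzero element of
$\ker(\kappa)_t$.
\end{proof}

Hence, for a right or a left couple, the spectral sequence alone
determines whether $W$ vanishes.

\end{document}
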